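\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Regularization by noise for general convex Hamiltonians]{Regularization by noise for stochastic Hamilton--Jacobi equations with general convex Hamiltonians}
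\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L^\infty$ bounds for the second derivative of solutions to degenerate quasilinear equations perturbed by a Brownian term $H(x,Du)\circ d\beta$, for smooth Hamiltonians with $H_{pp}>0$ in any dimension. Such bounds were known for quadratic $H$ and, without drift, in dimension one. We obtain the optimal noise threshold, the optimal tail exponent and the optimal bound on the Hausdorff dimension of the exceptional times.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $C^{1,1}$ estimates for
\begin{equation}\label{eq:spde}
du+H(x,Du)\circ d\xi_t=\big(\tr(A(x,Du)D^2u)+f(x,Du)\big)\,dt\quad\text{on }\R^N,
\end{equation}
where $\xi$ is a continuous path, $H_{pp}>0$, and $A\ge0$ may degenerate or vanish. For $H=\frac12|p|^2$, and for drifts whose semigroup loses semiconcavity and semiconvexity at a controlled rate, Gassiat and Gess \cite{GG} proved that
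\begin{equation}\label{eq:GG}
\|D^2u(t)\|_\infty\le\frac1{L^+(t)\wedge L^-(t)},
\end{equation}
where $L^\pm$ solve equations $dL=V(L)\,dt\pm d\xi$ reflected at zero. For strong enough Brownian noise, $u(t)$ is therefore almost surely $C^{1,1}$. We show that this conclusion requires neither a quadratic Hamiltonian nor a semiconcavity estimate for the drift.

To the pair $(H,A)$ we attach a number $\kappa\ge0$ which only sees the directions in which $A$ degenerates. Let $\xi=\sigma\beta$, with $\beta$ a Brownian motion, and suppose that $d:=1-2\kappa/\sigma^2>0$. Then Lipschitz solutions satisfy
\begin{equation}\label{eq:tail}
\P\big(\|D^2u(t)\|_\infty>\lambda\big)\le C_\alpha\big(\lambda\sqrt{t\wedge1}\big)^{-\alpha}\qquad\text{for all }0<\alpha<d,
\end{equation}
and they are $C^{1,1}$ outside a set of times of Hausdorff dimension at most $1-d/2$ (Theorem \ref{thm:main}). In every dimension $N$ there are equations for which the threshold $\sigma^2>2\kappa$ and the numbers $d$ and $1-d/2$ cannot be improved (Theorem \ref{thm:opt}).

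Here are two applications.

\begin{theorem}\label{thm:A}
Let $H\in C^\infty(\R^N)$ with $D^2H>0$, let $f\in C^2(\R^N)$, let $A\ge0$ be a constant matrix, and let $\sigma>0$. Let $u$ solve
\[
du+\sigma H(Du)\circ d\beta=\big(\tr(AD^2u)+f(Du)\big)\,dt
\]
with bounded Lipschitz initial datum. Then \eqref{eq:tail} holds with $d=1$. Almost surely, $u(t)\in C^{1,1}(\R^N)$ for all $t$ outside a set of Hausdorff dimension at most $1/2$.
\end{theorem}

For $N\ge2$ and non-quadratic $H$ this is new even when $A=0$ and $f=0$. Under growth conditions, the almost sure statements extend to all initial data in $BUC(\R^N)$ (Proposition \ref{prop:buc}).

\begin{theorem}\label{thm:B}
Let $m>1$ and $\sigma>0$, and consider the stochastic $p$-Laplace equation
\begin{equation}\label{eq:plap}
du+\frac\sigma2|Du|^2\circ d\beta=\frac1m\operatorname{div}\big(|Du|^{m-1}Du\big)\,dt\quad\text{on }\R^N.
\end{equation}
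One has $\|D^2u(t)\|_\infty<\infty$ a.s., for every $t>0$ and every bounded Lipschitz initial datum, if and only if
\[
m>3,\qquad\text{or}\qquad m=3\ \text{ and }\ \sigma^2>\tfrac43(N+2).
\]
\end{theorem}

In \cite{GG}, regularity for \eqref{eq:plap} was proved for $N=1$, $m\ge3$ and $\sigma^2>2(m-1)(m-2)\|u_0'\|_\infty^{m-3}$, and this condition was shown to be sharp for $m=3$. By Theorem \ref{thm:B} there is no threshold when $m>3$, and no intensity suffices when $m<3$.

For general $H$ the bound \eqref{eq:GG} is false, whatever constant one puts in front (Proposition \ref{prop:counter}). We replace it by a path-by-path estimate with two ingredients. First, each time the path crosses its final level steeply, the local oscillation of $Du$ drops by a definite amount. Second, once this oscillation is small, $H$ is almost quadratic on the relevant gradients, and the inverse of the semiconcavity constant follows a Bessel equation up to small losses.

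\subsection{Literature}

Pathwise viscosity solutions are due to Lions and Souganidis \cite{LS98,LS00}; see also \cite{So,FGLS}. Obtaining $C^{1,1}$ functions from two opposite Lax--Oleinik semigroups goes back to Lasry and Lions \cite{LL}. Bernard \cite{Ber} extended this to Tonelli Hamiltonians, with the second semigroup acting for a short time. The Bessel mechanism behind the threshold was found in \cite{GG}.

The closest later work is \cite{LS20}. For $A=0$, $f=0$ and uniformly convex $H=H(p)$, Lions and Souganidis prove the analogue of \eqref{eq:GG} when $N=1$ or $H$ is quadratic, and a Lipschitz bound otherwise. They also show that the propagation estimates which one would iterate fail for non-quadratic $H$ when $N\ge2$ \cite[Theorem 1.4]{LS20}. We borrow their idea of measuring $D^2u$ against $H_{pp}(Du)^{-1}$, and Proposition \ref{prop:counter} is a variant of their obstruction. Speed of propagation and long-time behavior for convex $H$ are studied in \cite{GGLS1,GGLS2}.

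The proofs also adapt Bernstein's method, Mather's observation that minimizing curves cannot cross \cite{Ma}, and the tensor maximum principle in the form given by Andrews \cite{An}.

Our results do not contain all of \cite{GG}. For quadratic $H$, that paper gives exact constants for every path, and it covers fractional Brownian motion and certain fully nonlinear drifts. We do not treat these two cases, nor the endpoint $\alpha=d$ in \eqref{eq:tail}.

\subsection{Organization of the paper}

Section \ref{sec:main} states the main theorems and Section \ref{sec:app} applies them. They are proved in Section \ref{sec:proof}. Section \ref{sec:struct} verifies the hypothesis on $A$ in examples, and Section \ref{sec:opt} treats optimality. Appendix \ref{app} lists the well-posedness results that we use.

\subsection{Notation}

$B_r(x)$ is the open ball, $B_r=B_r(0)$, and $\langle x\rangle=\sqrt{1+|x|^2}$. Matrices carry the Frobenius norm, and $\partial_\zeta$ is the derivative along the vector $\zeta$. The radius of the smallest closed ball containing a set $E$ is $\rad E$. Inequalities for $D^2u$ hold in the sense of distributions, and $\|D^2u\|_\infty$ is the least $C\in[0,\infty]$ with $-CI\le D^2u\le CI$. Constants $c,C>0$ may change between occurrences.

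\section{Main abstract result}\label{sec:main}

\begin{assumption}\label{as:1}
$H$ is $C^\infty$. The symmetric matrix $A\ge0$ and the function $f$ are $C^2$. On each set $\R^N\times B_\rho$ these functions and their derivatives (of order at most two for $A$ and $f$) are bounded, and $H_{pp}$ is uniformly positive definite.
\end{assumption}

Fix $R,T>0$. We call $u$ an \emph{$R$-solution} of \eqref{eq:spde} on $[0,T]$ if it is a pointwise limit of bounded viscosity solutions $u^k$ with $|Du^k|\le R$, driven by smooth paths $\xi^k$ that converge uniformly to $\xi$. If the coefficients do not depend on $x$, the pathwise viscosity solution with bounded $R$-Lipschitz initial datum is an $R$-solution (Appendix \ref{app}). For $x$-dependent coefficients the Lipschitz bound is a hypothesis, and uniqueness is not needed.

\begin{assumption}\label{as:2}
There are $R'>R$, $\kappa\ge0$ and $C_0$ with the following property. For each $(x,p)\in\R^N\times B_{R'}$ and $\zeta=(e,\nu)\in\R^N\times\R^N$ there are matrices $S_0,S_1,S_2$ of equal size, with $|S_j|\le C_0|\zeta|^j$, such that at $(x,p)$
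\begin{gather}
A=S_0S_0^T,\quad \partial_\zeta A=S_0S_1^T+S_1S_0^T,\quad
U:=\partial_\zeta^2A-S_0S_2^T-S_2S_0^T\ge2S_1S_1^T,\label{eq:root}\\
\tr(H_{pp}^{-1}U)\le\kappa\,H_{pp}\nu\cdot\nu+C_0\big(A\nu\cdot\nu+|e|^2\big).\label{eq:kappa}
\end{gather}
\end{assumption}

Condition \eqref{eq:root} holds whenever $A=\Sigma\Sigma^T$ with $\Sigma\in C^2_b$. The size of $C_0$ will not affect the threshold or the exponents. We let $\theta>0$ be such that $H_{pp}\ge\theta I$ on $\R^N\times B_{R'}$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:1} and \ref{as:2} hold, let $\xi=\sigma\beta$ with $\sigma^2>2\kappa$, and put $d=1-2\kappa/\sigma^2$. Let $\cN(t)$ be the supremum of $\|D^2u(t)\|_\infty$ over all $R$-solutions.
\begin{enumerate}
\item For each $\alpha\in(0,d)$ there is $C$ such that, for all $t\in(0,T]$ and $\lambda>0$, we have $\cN(t)\le\lambda$ outside an event of probability at most $C(\lambda\sqrt{t\wedge1})^{-\alpha}$.
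\item Almost surely, $\cN$ is locally bounded outside a closed subset of $[0,T]$ of Hausdorff dimension at most $1-d/2$.
\end{enumerate}
\end{theorem}

This follows from an estimate valid for arbitrary continuous paths. Its statement involves parameters $\kappa'>\kappa$, $\ve_0\in(0,1)$ and $M,K\ge1$.

\begin{definition}\label{def}
(i) The path $\xi$ has a \emph{crossing of size $\ell$} on $[a,b]$ if $b-a<K\ell^2$, $\osc_{[a,b]}\xi<K\ell$, and there are $s<s'$ in $[a,b]$ with
\[
s'-s\le\ell^2/M,\qquad \xi_s<\xi_b-\ell,\qquad \xi_{s'}>\xi_b+\ell .
\]

(ii) It has a \emph{step from $\mu$ to $\mu'$} on $[a,b]$ if the solution of
\begin{equation}\label{eq:L}
dL=d\xi-\frac{\kappa'}L\,dt,\qquad L(a)=\mu,
\end{equation}
stays in $(\mu/8,8\mu)$ on $[a,b]$ and satisfies $L(b)>(1+\ve_0)\mu'$.

(iii) It has an \emph{ascent to $\mu$ of size $\ell$} on $[a,b]$ if $b-a<\ell^2$, $\osc_{[a,b]}\xi<\ell$, and the following holds. There are times $b=t_0>t_1>\cdots$ tending to $a$, and numbers $\mu=\mu_0,\mu_1,\ldots\in(0,\ell]$ tending to $0$, such that $\xi$ has a step from $\mu_{j+1}$ to $\mu_j$ on each $[t_{j+1},t_j]$.
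\end{definition}

An ascent is thus a solution of \eqref{eq:L} that leaves zero in spite of a small proportional loss at each step.

\begin{theorem}\label{thm:path}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and fix $\kappa'>\kappa$ and $\ve_0\in(0,1)$. There is $M$ such that for every $K$ there are $n\in\mathbb N$ and $\Lambda\ge2$ with the following property. Let $0\le s_n<\dots<s_0<t\le T$, and let $\ell_0,\dots,\ell_n>0$ satisfy $\ell_i\ge\Lambda\ell_{i-1}$ and $\ell_n\le1/\Lambda$. Suppose that $\xi\in C([0,T])$ has a crossing of size $\ell_i$ on $[s_i,s_{i-1}]$ for $1\le i\le n$, and an ascent to $\mu$ of size $\ell_0$ on $[s_0,t]$. Then every $R$-solution satisfies
\[
D^2u(t)\le\frac2{\theta\mu}\,I .
\]
\end{theorem}

Lower bounds follow by applying this to $-u$. That function solves \eqref{eq:spde} with path $-\xi$ and coefficients $H(x,-p)$, $A(x,-p)$, $-f(x,-p)$, which satisfy the same assumptions.

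\section{Applications}\label{sec:app}

When $H$ and $A$ do not depend on $x$, and $U=U(p,\nu)$ is given, we set
\[
\kappa_*=\max\Big\{\frac{\tr(D^2H(p)^{-1}U(p,\nu))}{D^2H(p)\nu\cdot\nu}:\ |p|\le R,\ |\nu|=1,\ A(p)\nu=0\Big\},\qquad\max\emptyset=0 .
\]
The next proposition is proved in Section \ref{sec:struct}.

\begin{proposition}\label{prop:ex}
Let Assumption \ref{as:1} hold. If $A=\Sigma\Sigma^T$ with $\Sigma\in C_b^2(\R^N\times B_{R'})$, then Assumption \ref{as:2} holds for some $\kappa$. One can take $\kappa=0$ if $\Sigma=\Sigma(x)$ or if $A$ is uniformly positive definite. If $H=H(p)$, then Assumption \ref{as:2} holds for every $\kappa>\kappa_*$ in each of the following cases:
\begin{enumerate}
\item $A=\Sigma\Sigma^T$ with $\Sigma=\Sigma(p)\in C^2$, and $U=2\,\partial_\nu\Sigma\,\partial_\nu\Sigma^T$;
\item $A=a(p)I$ with $a\in C^2$ and $\sqrt a$ convex, and $U=\partial_\nu^2A$;
\item $A=\frac1m\big(|p|^{m-1}I+(m-1)|p|^{m-3}p\otimes p\big)$ with $m\ge3$, and $U=\partial^2_\nu A$.
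\end{enumerate}
\end{proposition}

In case (2) with $H=\frac12|p|^2$, the threshold in \cite{GG} involves $N|D^2a|$ on the whole ball $B_R$, whereas only the zeros of $a$ enter $\kappa_*$. Case (1) needs no convexity. It includes the infinity Laplacian $D^2u\,Du\cdot Du$, for which $\kappa_*=2$ when $H=\frac12|p|^2$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:main} with $\Sigma=\sqrt A$ and $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In case (3), $A(p)$ is singular only at $p=0$. For $m>3$ we have $D^2A(0)=0$, so $\kappa_*=0$. For $m=3$ and $|\nu|=1$ we have $\partial_\nu^2A=\frac23(I+2\nu\otimes\nu)$, so $\kappa_*=\frac23(N+2)$. Theorem \ref{thm:main} now gives sufficiency. Necessity is Theorem \ref{thm:opt}(1).
\end{proof}

The following result, proved in Section \ref{sec:buc}, removes the Lipschitz hypothesis on the initial datum.

\begin{proposition}\label{prop:buc}
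Let the coefficients be independent of $x$ and satisfy Assumption \ref{as:1}. Assume that on $\R^N$
\[
cI\le D^2H\le CI,\qquad |p||D^3H|+|D^2A|\le C,\qquad |Df|\le C(1+|p|).
\]
If $\xi=\sigma\beta$ with $\sigma>0$, then almost surely $u(t)$ is Lipschitz for all $t>0$ and all $u_0\in BUC(\R^N)$.
\end{proposition}

Suppose in addition that Assumption \ref{as:2} holds for all $R$ with one $\kappa<\sigma^2/2$. We can then apply Theorem \ref{thm:main} from rational initial times, with $R\in\mathbb N$. Hence also for $u_0\in BUC(\R^N)$ we have $u(t)\in C^{1,1}$ a.s.\ for each $t>0$, and the exceptional times have dimension at most $1-d/2$.

\section{Proof of the main results}\label{sec:proof}

\subsection{Transport estimates}

Fix $R<R_1<R'$ and $\kappa<\kappa_1<\kappa'$. Mollify $A$ and $f$ at a small scale $\delta$, and add $\delta I$ to $A$. Then \eqref{eq:root} and \eqref{eq:kappa} hold for $|p|\le R_1$, with $\kappa_1$ in place of $\kappa$ and with $C_0$ independent of $\delta$. To see this, note that for fixed $H_{pp}$ and $\zeta$ the admissible triples $(A,\partial_\zeta A,\partial^2_\zeta A)$ form a convex set, by concatenation of columns. This set is closed, since only the products $S_iS_j^T$ matter and so $3N$ columns suffice. Finally, $H_{pp}$ varies by $O(\delta)$ on the support of the mollifier.

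A \emph{regular solution} is a solution $w$ of \eqref{eq:spde}, with such coefficients and a smooth path, that is bounded together with all its derivatives and satisfies $|Dw|\le R_1$. No constant below depends on $\delta$ or on $\dot\xi$. We measure the local oscillation of the gradient by
\[
\omega(t,\rho)=\sup_x\ \rad Dw\big(t,\overline B_\rho(x)\big).
\]

\emph{Rescaling at scale $r\le1$} means replacing $w$ by $r^{-1}w(t_*+r^2t,x_*+rx)$ and $\xi$ by $r^{-1}\xi(t_*+r^2t)$, both up to additive constants. The coefficients become $H(x_*+rx,p)$, $A(x_*+rx,p)$ and $rf(x_*+rx,p)$. They satisfy the assumptions with the same constants, and we keep calling them $H,A,f$.

Write $p=Dw$, $X=D^2w$, $F=\tr(AX)+f$, and
\[
Q=\tr(XAX),\qquad \cL=\partial_t+(\dot\xi H_p-F_p)\cdot D-\tr(AD^2).
\]
At a given point choose any decomposition $A=\sum_ia_i\otimes a_i$, and let $\partial_i=a_i\cdot D$ with $a_i$ frozen. Then $Q=\sum|Xa_i|^2$. The equation and its gradient give, for the jet $j=(x,w,p)$,
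\begin{equation}\label{eq:jet}
\cL j=\dot\xi\,(H_p,\ p\cdot H_p-H,\ -H_x)+(-F_p,\ f-p\cdot F_p,\ F_x),\qquad \partial_ij=(a_i,\ p\cdot a_i,\ Xa_i).
\end{equation}
We use the chain rule $\cL\Phi(j)=D\Phi\cdot\cL j-\sum_iD^2\Phi[\partial_ij,\partial_ij]$ throughout. Let $(Y,Z,P)(t,x)$ be the image of $j(t,x)$ under the flow of the vector field $(H_p,p\cdot H_p-H,-H_x)$ at time $-\xi_t$.

\begin{lemma}\label{lem:flow}
Let $w$ be a regular solution rescaled at scale $r$, with $|\xi|\le K$. There is $C=C(K)$ such that, if $r\le1/C$,
\begin{align*}
|\cL P|&\le Cr(1+Q),& |\partial_iP-Xa_i|&\le Cr(|a_i|+|Xa_i|),\\
|\cL(Y,Z)|&\le C(r+\sqrt Q+Q),& |\partial_i(Y,Z)-(a_i,p\cdot a_i)|&\le C(r|a_i|+|Xa_i|).
\end{align*}
\end{lemma}

\begin{proof}
Every derivative of $H$ involving $x$ is $O(r)$. So for $|\tau|\le K$ the flow at time $\tau$ differs by $O(r)$ in $C^2$ from the map
\[
(x,z,p)\mapsto\big(x+\tau H_p,\ z+\tau(p\cdot H_p-H),\ p\big).
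\]
By \eqref{eq:root}, $|\tr(\partial_\zeta A\,X)|\le2|S_1||XS_0|\le C|\zeta|\sqrt Q$. After rescaling this gives $|f|+|F_p|\le C(r+\sqrt Q)$ and $|F_x|\le Cr(1+\sqrt Q)$. Now apply the chain rule and \eqref{eq:jet}. The terms containing $\dot\xi$ cancel by the definition of $(Y,Z,P)$.
\end{proof}

For a function $\chi(y,z)$ on $\R^N\times\R$ put $\cA_{A,p}\chi=\sum_iD^2\chi[(a_i,p\cdot a_i),(a_i,p\cdot a_i)]$. This expression is linear in $A$ and polynomial in $p$.

\begin{lemma}\label{lem:psi}
Let $w$ be as in Lemma \ref{lem:flow}.
\begin{enumerate}
\item Let $q\in\R^N$, and let $\chi(t,y,z)$ be smooth with $D\chi$ and $D^2\chi$ bounded. There is $C$, depending on these bounds, on $|q|$ and on $K$, such that for $0\le\ve\le1/C$ and $r\le1/C$
\[
\cL\big(|P-q|^2+\ve\chi(t,Y,Z)\big)\le\ve(\chi_t-\cA_{A,p}\chi)+C(\ve^2+r).
\]
\item Let $\gamma$ be small and $r\le\gamma$. Suppose that $w$ is defined on $[s,t]$, with $t-s\le1$, $\xi_s=0$, $|\xi|\le1$ and $\omega(s,1)\le\gamma$. Then there are a constant $C_1$ and a smooth function $\psi$ on $[s,t]\times\R^N$ with
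\[
0\le\psi\le C_1\gamma,\qquad \cL\psi\le-Q+C_1\gamma,\qquad \sum_i|\partial_i\psi|^2\le C_1\gamma(1+Q).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:flow},
\[
\cL|P-q|^2\le-2Q+Cr(1+Q),\qquad \cL\chi\le\chi_t-\cA_{A,p}\chi+C(r+\sqrt Q+Q).
\]
Now use $C\ve\sqrt Q\le Q+C^2\ve^2$.

(2) Let $q(\cdot)$ be the mollification of $Dw(s,\cdot)$ at scale $1$. Then $|q-Dw(s)|\le2\gamma$ and $|Dq|+|D^2q|\le C\gamma$. For $v=P-q(Y)$, Lemma \ref{lem:flow} gives
\[
|\cL v|\le C\gamma(1+Q),\qquad |\partial_iv-Xa_i|\le C\gamma(|a_i|+|Xa_i|).
\]
Hence $\psi=|v|^2$ satisfies $\cL\psi=2v\cdot\cL v-2\sum|\partial_iv|^2\le-Q+C\gamma$. Since $\psi(s)\le4\gamma^2$, the maximum principle gives $\psi\le C\gamma$. The last bound follows from $|\partial_i\psi|^2\le4\psi|\partial_iv|^2$.
\end{proof}

Take $q=0$ and $\ve=0$ in (1) and undo the scaling. The maximum principle gives, for small $r$,
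\begin{equation}\label{eq:lip}
\|Dw(t)\|_\infty^2\le\|Dw(s)\|_\infty^2+Cr\qquad\text{if }0\le t-s\le r^2\text{ and }\osc_{[s,t]}\xi\le r .
\end{equation}

\subsection{Decay of the oscillation of the gradient}

\begin{proposition}\label{prop:decay}
For every $\gamma>0$ there is $M$ such that for every $K$ there is $\vartheta\in(0,1)$ with the following property. If $w$ is a regular solution on $[a,b]$ and $\xi$ has a crossing of size $\ell\le\vartheta$ on $[a,b]$, then
\[
\omega(b,\vartheta\ell)\le\max\{\gamma,\ \omega(a,\ell/\vartheta)-\vartheta\}.
\]
\end{proposition}

\begin{proof}
Fix $M$ and $K$, and suppose that the conclusion fails along a sequence $\vartheta_n\to0$. We show that $M$ is then bounded in terms of $\gamma$ and the coefficients, independently of $K$.

Rescale the $n$-th counterexample at the size of its crossing, around a point where the inequality fails. We obtain solutions $w_n$ on $[-T_n,0]$ with $T_n\le K$, $w_n(0,0)=0$, $\xi_n(0)=0$ and $\osc\xi_n\le K$. Moreover, for some bounded sequences $q_n$ and $\rho_n$,
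\[
Dw_n(-T_n,\overline B_{1/\vartheta_n})\subset\overline B_{\rho_n}(q_n),\qquad
\rad Dw_n(0,\overline B_{\vartheta_n})>\max\{\gamma,\rho_n-\vartheta_n\}.
\]
The crossing provides times $s_n^-<s_n^+\le s_n^-+1/M$ with $\xi_n(s_n^\pm)=\pm1$ and $|\xi_n|\le1$ in between. Pass to a subsequence along which $q_n\to q$, $\rho_n\to\rho$, and the sets $Dw_n(0,\overline B_{\vartheta_n})$ converge in Hausdorff distance to a compact set $E$. We may also assume that the coefficients $H_n,A_n$ converge locally uniformly to functions $H_\infty(p),A_\infty(p)$, with convergence of all derivatives for $H_n$.

\emph{Step 1: two extreme gradients.} Apply Lemma \ref{lem:psi}(1) with $\chi=-\langle y\rangle$. For fixed $\ve>0$ we have $|P-q|^2-\ve\langle Y\rangle\le\rho^2+o(1)$ at time $-T_n$. By the maximum principle, this quantity is at most $\rho^2+C\ve+o(1)$ at all later times. Since $\ve$ is arbitrary,
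\begin{equation}\label{eq:ball}
|P-q|\le\rho+o(1)\quad\text{on }[-T_n,0]\times B_S,\text{ for each fixed }S .
\end{equation}
Thus $E\subset\overline B_\rho(q)$, while $\rad E\ge\max\{\gamma,\rho\}$. So $\rho\ge\gamma$, and $\overline B_\rho(q)$ is the smallest ball containing $E$. Its center then lies in the convex hull of $E\cap\partial B_\rho(q)$. Hence there are $p_\pm\in E\cap\partial B_\rho(q)$ with $|p_+-p_-|\ge\gamma$. Put
\[
V_\pm=DH_\infty(p_\pm),\qquad z_\pm=p_\pm\cdot V_\pm-H_\infty(p_\pm).
\]

\emph{Step 2: extreme gradients follow characteristics.} We claim that
\begin{equation}\label{eq:calib}
w_n(s_n^+,V_+)\to z_+,\qquad w_n(s_n^-,-V_-)\to-z_- .
\end{equation}
We prove the first limit; the second is proved in the same way.

Suppose that it fails. The $w_n$ are uniformly Lipschitz, so along a subsequence a fixed ball around $(V_+,z_+)$ misses the graph of $w_n(s_n^+,\cdot)$. Let $\chi_0\ge0$ be smooth, supported in this ball and positive at its center. Let $\cA=\cA_{A_\infty(p_+),p_+}$. The operator $e^{t\cA}$ is convolution with a centered, possibly degenerate, Gaussian measure. So there is $c>0$ with $e^{t\cA}\chi_0(V_+,z_+)\ge(K+2)c$ for $0\le t\le K$. Define $(Y,Z,P)$ using the path $\xi_n-1$, and set, for $t\in[s_n^+,0]$,
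\[
\chi(t,\cdot)=e^{(t-s_n^+)\cA}\chi_0-c(1+t-s_n^+),\qquad
\psi=|P-(2q-p_+)|^2-4\rho^2+\ve\chi(t,Y,Z).
\]
For $S$ large, $\chi(t,Y,Z)\le-c/2$ on the parabolic boundary of the cylinder $[s_n^+,0]\times B_S$. By \eqref{eq:ball} and the parallelogram identity, on this cylinder
\begin{equation}\label{eq:par}
\psi\le-|P-p_+|^2+\ve\chi+o(1).
\end{equation}
So $\psi<0$ on the parabolic boundary for large $n$.

Choose $x_n\to0$ with $Dw_n(0,x_n)\to p_+$. At $(0,x_n)$ we have $(Y,Z,P)\to(V_+,z_+,p_+)$, and therefore $\psi\ge\ve c-o(1)$. Thus $\psi$ has a positive maximum off the parabolic boundary, and $\cL\psi\ge0$ there. At that point \eqref{eq:par} gives $|Dw_n-p_+|\le C\sqrt\ve+o(1)$. Since $\chi_t-\cA\chi=-c$, Lemma \ref{lem:psi}(1) yields
\[
\cL\psi\le\ve(-c+C\sqrt\ve)+C\ve^2+o(1).
\]
This is negative for small $\ve$ and large $n$, which proves \eqref{eq:calib}.

\emph{Step 3: the two characteristics cannot cross.} In this step the constants do not depend on $K$ or $M$. Let $h=M^{-1/2}$ and $\Theta_0(x)=R_1\sqrt{h^2+|x+V_-|^2}$. Solve $\Theta_\tau+H_n(x,D\Theta)=0$ with datum $\Theta_0$ by characteristics, for $0\le\tau\le2$. The Jacobian of the characteristic map is $I+\tau (H_n)_{pp}D^2\Theta_0+o(1)$, uniformly in $x$. It is invertible for large $n$ because $\Theta_0$ is convex. The map is proper, hence a diffeomorphism. So there is a classical solution $\Theta^n$, and
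\[
D^2\Theta^n=D^2\Theta_0\big(I+\tau(H_n)_{pp}D^2\Theta_0\big)^{-1}+o(1)\le Ch^{-1}I .
\]
It follows that
\[
w_n(s_n^-,-V_-)+\Theta^n(\xi_n(t)+1,x)+C(t-s_n^-)/h
\]
is a classical supersolution on $[s_n^-,s_n^+]$. It lies above $w_n$ at time $s_n^-$. By comparison,
\[
w_n(s_n^+,V_+)\le w_n(s_n^-,-V_-)+\Theta^n(2,V_+)+Ch .
\]
As $n\to\infty$, $\Theta^n(2,V_+)$ tends to $\Theta_0(y)+k\cdot(V_+-y)-2H_\infty(k)$, where $y$ is the foot of the limiting characteristic and $k=D\Theta_0(y)$. By convexity of $\Theta_0$, this limit is at most $R_1h+k\cdot(V_++V_-)-2H_\infty(k)$. Together with \eqref{eq:calib} we get
\[
\sum_\pm\big(H_\infty(k)-H_\infty(p_\pm)-V_\pm\cdot(k-p_\pm)\big)\le Ch .
\]
The left side is at least $\frac\theta2\sum_\pm|k-p_\pm|^2\ge\frac\theta4\gamma^2$. Hence $M\le C\gamma^{-4}$.
\end{proof}

\subsection{Semiconcavity estimates}

Let $G=H_{pp}^{-1}$. For small $\ell>0$ and $|p|\le R_1$, consider the Hamiltonian trajectory of duration $\ell$ that ends at $(x,p)$. The linearized flow along it maps $\{0\}\times\R^N$ onto the graph of a matrix $\cG(\ell,x,p)$, which is symmetric because the flow is symplectic. Indeed, the solution of the linearized system with initial value $(0,I)$ has the form $(\ell(H_{pp}+O(\ell)),I+O(\ell))$. This also shows that $\ell\cG$ is smooth up to $\ell=0$, with bounded derivatives, and equals $G$ there. Thus
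\begin{equation}\label{eq:G}
\cG=\ell^{-1}G+O(1),\qquad \cG_\ell=-\ell^{-2}G+O(1),\qquad |\partial_\ell^iD^k_{x,p}\cG|\le C\ell^{-1-i}.
\end{equation}
In particular $\cG$ is strictly decreasing in $\ell$ for small $\ell$. For a fixed vector $e$, the linearized system gives the Riccati equation
\begin{equation}\label{eq:ric}
g_\ell+H_p\cdot g_x-H_x\cdot g_p=-\partial_\zeta^2H,\qquad\text{where }g=\cG e\cdot e,\quad\zeta=(e,\cG e).
\end{equation}

\begin{proposition}\label{prop:step}
There is $\gamma>0$ with the following property. Let $w$ be as in Lemma \ref{lem:psi}(2), and let $\xi$ have a step from $\mu\le\gamma$ to $\mu'$ on $[t',t'']\subset[s,t]$. Then
\[
D^2w(t')\le\cG(\mu,x,Dw(t'))\quad\Longrightarrow\quad D^2w(t'')\le\cG(\mu',x,Dw(t'')).
\]
\end{proposition}

\begin{proof}
We first choose $b\ge1$ large and then $\gamma$ small, with $b^2\gamma\le1$. The constants $c,C$ depend on neither. Let $L$ solve \eqref{eq:L} on $[t',t'']$, take $\psi$ from Lemma \ref{lem:psi}(2), and set
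\[
B=L+b\mu(\psi-2C_1\gamma),\qquad\lambda=1/B,\qquad W=\cG(B,x,Dw)-D^2w .
\]
Then $(1-Cb\gamma)L\le B<L$, the product $\lambda\mu$ is bounded above and below, and
\begin{equation}\label{eq:B}
\cL B-\dot\xi\le-\frac{\kappa'}L-b\mu Q+Cb\mu\gamma,\qquad\lambda^2\sum_i|\partial_iB|^2\le C(1+Q).
\end{equation}
For small $\gamma$ we have $B(t'',\cdot)>\mu'$. So it suffices to show that $W$, which is uniformly positive at time $t'$, stays positive.

Otherwise, consider the first time at which the infimum over $x$ of the least eigenvalue of $W$ is zero. We may assume that this infimum is attained. If it is not, add to $B$ a small multiple of a fixed bump function, centered at a point where the infimum is almost attained. This creates a first point of degeneracy, and it changes the inequalities below by an arbitrarily small amount. So at some point $We=0$ with $|e|=1$, and $W\ge0$ everywhere up to that time.

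Put $\nu=Xe=\cG e=\lambda Ge+O(1)$ and $\zeta=(e,\nu)$. Take $S_0,S_1,S_2,U$ from Assumption \ref{as:2}, and let $a_i$ and $\eta_i$ be the columns of $S_0$ and $S_1$. Then $|S_1|\le C\lambda$ and $|S_2|+|U|\le C\lambda^2$. Differentiating the equation twice along $e$ gives
\[
\cL(Xe\cdot e)=-\dot\xi\,\partial^2_\zeta H+\tr(\partial_\zeta^2A\,X)+2\tr(\partial_\zeta A\,\partial_eX)+\partial_\zeta^2f .
\]
Apply the chain rule to $g(B,x,Dw)$, and use \eqref{eq:jet}, \eqref{eq:G}, \eqref{eq:ric} and \eqref{eq:B}. This gives
\begin{equation}\label{eq:lower}
\cL(We\cdot e)\ge g_\ell(\cL B-\dot\xi)-\tr(\partial^2_\zeta A\,X)-2\tr(\partial_\zeta A\,\partial_eX)-C\lambda^2-C\lambda Q .
\end{equation}

For an upper bound, note that $\tau\mapsto W(x+\tau a_i)(e+\tau\eta_i)\cdot(e+\tau\eta_i)$ has a minimum at $\tau=0$. Also $\partial_t(We\cdot e)\le0$ and $D(We\cdot e)=0$. Therefore
\[
\cL(We\cdot e)\le-\sum_i\partial_i^2We\cdot e\le\sum_i\big(4\,\partial_iWe\cdot\eta_i+2W\eta_i\cdot\eta_i\big).
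\]
By the symmetry of $D^3w$, we have $\partial_iWe=\partial_i[\cG(B,x,Dw)]e-(\partial_eX)a_i$. By \eqref{eq:G} and \eqref{eq:B}, the squares of the first terms sum to at most $C\lambda^2(1+Q)$. Using \eqref{eq:root} and $W\ge0$, we obtain
\begin{equation}\label{eq:upper}
\cL(We\cdot e)\le C\lambda^2\sqrt{1+Q}-2\tr(\partial_\zeta A\,\partial_eX)+\tr(UW).
\end{equation}

The third derivatives cancel between \eqref{eq:lower} and \eqref{eq:upper}. Moreover $X+W=\cG$, and
\[
\tr(\partial_\zeta^2A\,X)\le\tr(UX)+2|S_2||XS_0|\le\tr(UX)+C\lambda^2\sqrt Q .
\]
Hence
\[
g_\ell(\cL B-\dot\xi)\le\tr(U\cG)+C\big(\lambda^2+\lambda^2\sqrt Q+\lambda Q\big).
\]
We have $A\nu\cdot\nu=|S_0^TXe|^2\le Q$ and $H_{pp}\nu\cdot\nu=\lambda^2Ge\cdot e+O(\lambda)$. So \eqref{eq:kappa} gives
\[
\tr(U\cG)\le\kappa_1\lambda^3Ge\cdot e+C(\lambda^2+\lambda Q).
\]
Bounding $g_\ell(\cL B-\dot\xi)$ from below by \eqref{eq:G} and \eqref{eq:B}, we arrive at
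\[
(\kappa'-\kappa_1-Cb\gamma)\lambda^3\,Ge\cdot e+cb\lambda Q\le C\big(\lambda^2+\lambda^2\sqrt Q+\lambda Q\big).
\]
By Young's inequality, $C\lambda^2\sqrt Q\le\frac12(\kappa'-\kappa_1)\lambda^3Ge\cdot e+C'\lambda Q$. Choose $b$ so large that all terms in $\lambda Q$ are absorbed. Since $\lambda\ge1/(8\gamma)$, the remaining inequality fails, by a fixed margin, for small $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:path}}

Take $\gamma$ from Proposition \ref{prop:step}, and $M$ and $\vartheta$ from Proposition \ref{prop:decay}. Let $n=\lceil R_1/\vartheta\rceil$, and let $\Lambda\ge\vartheta^{-2}$ be large. Let $t_j,\mu_j$ be the data of the ascent, and let $u^k,\xi^k$ approximate $u,\xi$.

Fix $J$ so large that $\xi$ also has a crossing of size $\ell_1$ on $[s_1,t_J]$. Crossings and steps are open conditions in the uniform norm. So for large $k$ the path $\xi^k$ has the same $n$ crossings and the same last $J$ steps. Let $w$ solve the regularized equation on $[s_n,t]$, driven by $\xi^k$ and starting from a mollification of $u^k(s_n)$. This interval has length at most $C\ell_n^2$, and the path oscillates by at most $C\ell_n$ on it. By \eqref{eq:lip} and continuity in time, $|Dw|^2\le R^2+C/\Lambda<R_1^2$. Thus $w$ is regular.

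We have $\omega\le R_1$ and $\ell_{i-1}/\vartheta\le\vartheta\ell_i$. Hence $n$ applications of Proposition \ref{prop:decay} give $\omega(t_J,2r)\le\gamma$, where $r=\vartheta\ell_1/2$.

Let $\tilde w$ solve the same equation on $[t_J,t]$, starting from the mollification of $w(t_J)$ at scale $C\mu_J$. It is again regular by \eqref{eq:lip}. For a suitable $C$ and large $J$, its initial datum satisfies $D^2\tilde w\le\cG(\mu_J,x,D\tilde w)$ and $\omega(t_J,r)\le\gamma$. By comparison, $|\tilde w-w|\le C\mu_J$.

Now rescale at scale $r$. For large $\Lambda$ we have $r\le\gamma$ and $\ell_0/r\le\gamma$, so Proposition \ref{prop:step} applies to each of the $J$ steps. In the original variables it gives
\[
D^2\tilde w(t)\le\cG(\mu,x,D\tilde w)\le\frac{2}{\theta\mu}I .
\]
Therefore, for all $x,y\in\R^N$,
\[
w(t,x+y)+w(t,x-y)-2w(t,x)\le\frac{2|y|^2}{\theta\mu}+C\mu_J .
\]
Remove the regularization, then let $k\to\infty$, and finally let $J\to\infty$. \qed

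\subsection{Proof of Theorem \ref{thm:main}}

We look for the ascent and the crossings backwards in time. Let $\hat\xi$ be $\sigma$ times a Brownian motion, with filtration $(\mathcal F_s)$.

\begin{lemma}\label{lem:cross}
Let $\alpha\in(0,1)$ and $M\ge1$. There are $K$, a stopping time $\tau$ and an $\mathcal F_\tau$-measurable $\ell\ge1$ with $\E\ell^\alpha<\infty$, such that $s\mapsto\hat\xi(-s)$ has a crossing of size $\ell$ on $[-\tau,0]$.
\end{lemma}

\begin{proof}
For $b\ge2$ let $\tau_k=b^{2k}\wedge\inf\{s:|\hat\xi(s)|=b^k\}$, and let $\rho_k$ be the first zero of $\hat\xi$ after $\tau_k$. Let $E_k\in\mathcal F_{\tau_{k+1}}$ be the event that, for some $\ell=2^{-j}b^k$ with $0\le j\le J$,
\[
\rho_k+2\ell^2/M\le\tau_{k+1},\qquad\hat\xi(\rho_k+\ell^2/M)>\ell,\qquad\hat\xi(\rho_k+2\ell^2/M)<-\ell .
\]
Given $\mathcal F_{\tau_k}$, we have $\rho_k<\tau_{k+1}\wedge\frac12b^{2k+2}$ with probability at least $1-C/b$. This follows from the gambler's ruin formula and the reflection principle. The last two conditions in $E_k$ have a positive probability that does not depend on $\ell$. By Blumenthal's law, they hold almost surely for infinitely many $j$. By scaling we can thus choose $J=J(b,M,\sigma)$ so that
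\[
\P(E_k^c\mid\mathcal F_{\tau_k})\le C/b\quad\text{for all }k,\qquad\text{with }C=C(\sigma).
\]
Fix $k_0$ with $b^{k_0}\ge2^J$. Take the first $k\ge k_0$ for which $E_k$ occurs, let $\tau=\tau_{k+1}$, and let $\ell$ be the largest admissible value. This is a crossing with $K=2(2^Jb)^2$. Finally, $\E\ell^\alpha\le\sum_{k\ge k_0}b^{k\alpha}(C/b)^{k-k_0}$, which is finite for large $b$.
\end{proof}

Given $\alpha<d$, choose $\kappa'>\kappa$ with $\alpha<d':=1-2\kappa'/\sigma^2$. Fix $t$ and $\mu>0$. Let $\hat\xi(s)=\xi(t-s)-\xi(t)$, continued as a Brownian motion for $s>t$. In reversed time, \eqref{eq:L} reads
\[
d\hat L=d\hat\xi+\frac{\kappa'}{\hat L}\,ds,
\]
and $\hat L^{d'}$ is a local martingale by It\^o's formula.

Put $T_0=0$ and $\mu_0=\mu$. At time $T_j$ start $\hat L$ from $(1+2\ve_0)\mu_j$. Let $T_{j+1}$ be the first time at which it has doubled or halved, and let $\mu_{j+1}$ be its value then. In forward time this is a step from $\mu_{j+1}$ to $\mu_j$. By scaling, the ratios $\mu_{j+1}/\mu_j$ are i.i.d. Optional stopping gives $\E(\mu_1/\mu_0)^{d'}=(1+2\ve_0)^{d'}$. By the strict Jensen inequality, we can therefore fix $\ve_0$ so small that $\E(\mu_1/\mu_0)^\alpha<1$.

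Let $D_j=\mu_j+\sqrt{T_{j+1}-T_j}+\osc_{[T_j,T_{j+1}]}\hat\xi$. The ratio $D_j/\mu_j$ is independent of $\mu_j$, and it has a fixed law with finite mean. So $\ell_0=3\sum_jD_j$ satisfies
\[
\E\ell_0^\alpha\le3\sum_j\E D_j^\alpha\le C\mu^\alpha .
\]
In particular $\mu_j\to0$, and $T_j$ increases to a finite stopping time $T_\infty$. We have found an ascent to $\mu$ of size $\ell_0$ on $[t-T_\infty,t]$.

Take $M$ from Theorem \ref{thm:path}, $K$ from Lemma \ref{lem:cross}, and then $n$ and $\Lambda$. Starting at $T_\infty$, apply Lemma \ref{lem:cross} $n$ times in succession, the $i$-th time at scale $\Lambda\ell_{i-1}$. This gives consecutive crossings of sizes $\ell_i\ge\Lambda\ell_{i-1}$. By the strong Markov property, the ratios $\ell_i/\ell_{i-1}$ are i.i.d.\ and independent of $\ell_0$. Hence $\E\ell_n^\alpha\le C\mu^\alpha$.

The construction uses a time at most $C\ell_n^2$. So Theorem \ref{thm:path} applies on the event $\Omega_{t,\mu}=\{\ell_n\le c\sqrt{t\wedge1}\}$, and by Markov's inequality
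\[
\P(\Omega_{t,\mu}^c)\le C\big(\mu/\sqrt{t\wedge1}\big)^\alpha .
\]
Taking $\mu=2/(\theta\lambda)$, and arguing in the same way for $-u$, proves (1).

For (2), let $t<t'\le t+c\mu^2$ and $\osc_{[t,t']}\xi\le\mu/4$. Then $\xi$ has a step from $\mu$ to $\mu/4$ on $[t,t']$, which extends the ascent without changing its size. So $D^2u(t')\le8I/(\theta\mu)$ on $\Omega_{t,\mu}$.

Fix a small $\ve>0$, and let $h=2^{-j}$ and $\mu=h^{1/2-\ve}$. Call $t\in h\mathbb N\cap[\ve,T]$ bad if $\Omega_{t,\mu}$ fails for $\xi$ or for $-\xi$. The expected number of bad times is at most $Ch^{-1}\mu^\alpha$. By the Borel--Cantelli lemma, almost surely there are at most $h^{-1-\ve}\mu^\alpha$ of them for all large $j$. By L\'evy's modulus of continuity, for large $j$ the function $\cN$ is bounded on $[t,t+3h]\cap[0,T]$ whenever $t$ is not bad.

The times near which $\cN$ is unbounded form a closed set. Its part in $[2\ve,T]$ is covered by the intervals $[t+h,t+2h]$ with $t$ bad. It therefore has dimension at most $1+\ve-\alpha(\frac12-\ve)$. Let $\ve\to0$ and $\alpha\to d$. \qed

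\subsection{Proof of Proposition \ref{prop:buc}}\label{sec:buc}

Let $w$ be a smooth solution of the regularized equation with any bounded gradient. Adding a function of time, we may assume that $H(0)=f(0)=0$. Then $\|w(t)\|_\infty$ and $y(t)=\|Dw(t)\|^2_\infty$ are nonincreasing. The function $\Psi(p)=p\cdot DH(p)-H(p)$ satisfies $\Psi\ge c|p|^2$ and $|D^2\Psi|\le C$. Since $A\ge0$ and $D^2A$ is bounded, Oleinik's inequality \cite[Lemma 3.2.3]{SV} gives $|\tr(A_{p_k}X)|\le C\sqrt Q$.

Suppose that $s<s'\le s+r^2$, that $|\xi-\xi_s|<2r$ on $[s,s']$, and that $\xi_{s'}-\xi_s>r$. Let
\[
\psi=|p|^2+\frac\ve r\big((\xi-\xi_s)\Psi(p)-w\big).
\]
For small $\ve$ and $r\le\ve$, \eqref{eq:jet} gives
\[
\cL\psi\le-Q+\frac{C\ve}r\big(1+|p|^2+|p|\sqrt Q\big)\le\frac{C\ve^2}{r^2}(1+y(s)).
\]
By the maximum principle,
\[
(1+c\ve)y(s')\le y(s)+C\ve^2(1+y(s))+2\ve\|w(0)\|_\infty/r .
\]
Fixing $\ve$ small, we get $y(s')\le(1-c)y(s)+C(1+\|w(0)\|_\infty)/r$.

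By the Borel--Cantelli lemma, almost surely the interval $[\frac1{k+1},\frac1k]$ contains such a pair $s,s'$ with $r=k^{-2}$, for all large $k$. Indeed, it allows about $k^2$ independent trials, each with the same positive probability of success. Iterate over finitely many $k$, pass to the limit in the approximations, and let the number of iterations tend to infinity. For Lipschitz $u_0$ and all large $k_0$ we obtain
\[
\|Du(1/k_0)\|_\infty^2\le C(1+\|u_0\|_\infty)\sum_{k\ge k_0}(1-c)^{k-k_0}k^2 .
\]
This bound does not involve $Du_0$, so it extends to $u_0\in BUC(\R^N)$. \qed

\section{Verification of the structure condition}\label{sec:struct}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
If $A=\Sigma\Sigma^T$ with $\Sigma\in C^2_b$, take $S_j=\partial_\zeta^j\Sigma$. Then \eqref{eq:root} holds with $U=2S_1S_1^T$. We have $|U|\le C|\zeta|^2$ in general, and $|U|\le C|e|^2$ if $\Sigma=\Sigma(x)$. This proves the first assertions, and \eqref{eq:root} in case (1).

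In cases (2) and (3) take $S_2=0$. Where $A=0$, take $S_0=S_1=0$; there $\partial_\nu A=0$ and $\partial_\nu^2A\ge0$. Elsewhere take $S_0=\Sigma$ and $S_1=\partial_\nu\Sigma$, where respectively
\[
\Sigma=\sqrt a\,I,\qquad\Sigma=m^{-1/2}\big(|p|^{b+1}I,\ \sqrt{m-1}\,|p|^bp\big),\quad b=\tfrac{m-3}2 .
\]
Both are locally Lipschitz. So \eqref{eq:root} holds provided that $\Gamma:=\Sigma\,\partial_\nu^2\Sigma^T+\partial_\nu^2\Sigma\,\Sigma^T\ge0$. In case (2) this is the convexity of $\sqrt a$.

In case (3), by homogeneity let $|p|=1$ and $\nu=cp+sn$, where $n\perp p$ is a unit vector and $c^2+s^2=1$. (If $N=1$, then $s=0$.) With $k=s^2+bc^2$, a direct computation gives
\[
\tfrac m{m-1}\,\Gamma=kI+2b(1+bc^2)\,p\otimes p+2bcs\,(p\otimes n+n\otimes p).
\]
On the span of $p$ and $n$, the diagonal entries are nonnegative and the determinant is at least $(1+2b)k^2-4b^2c^2s^2$. This is nonnegative because $k^2\ge4bc^2s^2$. Hence $\Gamma\ge0$.

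In all three cases $U$ is continuous in $(p,\nu)$ and quadratic in $\nu$. Let $\kappa>\kappa_*$. Suppose that, for every $j$, \eqref{eq:kappa} fails with $C_0=j$ at some $|p_j|\le R+1/j$ and $|\nu_j|=1$. A limit point then has $A(p)\nu=0$ and contradicts the definition of $\kappa_*$.
\end{proof}

\section{Optimality}\label{sec:opt}

\begin{theorem}\label{thm:opt}
Let $u$ solve \eqref{eq:plap} with $u_0(x)=|x|\wedge1$.
\begin{enumerate}
\item If $1<m<3$, or if $m=3$ and $\sigma^2\le\frac43(N+2)$, then almost surely $\|D^2u(t)\|_\infty=\infty$ for all $t\ge0$.
\item If $m=3$ and $\sigma^2>\frac43(N+2)$, then almost surely $\|D^2u(t)\|_\infty\ge1/L(t)$ for all $t\ge0$. Here $L/\sigma$ is a Bessel process of dimension $d=1-\frac{4(N+2)}{3\sigma^2}$ started at $0$.
\end{enumerate}
\end{theorem}

In (2), $\P(L(t)<1/\lambda)$ is of order $\lambda^{-d}$ as $\lambda\to\infty$, and the zero set of $L$ has Hausdorff dimension $1-d/2$; see \cite[Chapter XI]{RY} and \cite{Bert}. So both exponents in Theorem \ref{thm:main} are optimal. For $N=1$ and $m=3$, a sharpness result of this kind was proved in \cite{GG} by another method.

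Put $\kappa_m=(m-1)(m+N-1)/m$, so that $\kappa_3=\frac23(N+2)$.

\begin{lemma}\label{lem:barrier}
Let $1<m\le3$ and $\kappa>0$, with $\kappa\le\kappa_3$ if $m=3$. Let $\xi$ and $\cR$ be continuous, with $\cR$ nondecreasing and $\cR(0)=0$. Let $L>0$ solve $dL=d\xi-\kappa L^{-1}dt+d\cR$ on $[0,T]$. Then the solution of \eqref{eq:plap}, with $\xi$ in place of $\sigma\beta$ and with $u_0=|x|\wedge1$, satisfies $\|D^2u(t)\|_\infty\ge1/L(t)$.
\end{lemma}

\begin{proof}
We first let $\xi$ and $\cR$ be smooth. Constants depend on them only through $\min L$ and $\max L$.

Fix $k\ge3$ with $k(m-1)\ge2$. Let $\phi:[0,\infty)\to[0,1]$ be smooth and positive on $(0,1)$, with $\phi(y)=y^{1/m}$ for $y\le\frac13$ and $\phi(y)=(1-y)_+^k$ for $y\ge\frac23$. Put
\[
V(t,y)=\delta(t)\phi(y),\qquad\delta(t)=\delta_0e^{-C_2(t+\cR(t))}.
\]
Take $\delta_0\le1$ so small that $1+LV_y\ge\frac12$ and $\kappa_m\delta_0^{m-3}\ge\kappa$. Define $v$ and $\underline u$ by
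\[
v(t,r)=V(t,y)\ \text{ where }r=y+L(t)V(t,y),\qquad\underline u(t,x)=\int_0^{|x|}v(t,r)\,dr .
\]
Near $r=0$ we have $r=Lv+(v/\delta)^m$. So $\underline u\in C^{1,2}$, and $\underline u(t,x)\sim|x|^2/(2L(t))$ as $x\to0$.

The residual of $\underline u$ in the equation is $E=\underline u_t+\frac12\dot\xi v^2-J$, where $J=v^{m-1}v_r+\frac{N-1}m\frac{v^m}r$. We claim that $E$ is nonincreasing in $r$. Differentiation gives
\[
(1+LV_y)E_r=-C_2(1+\dot\cR)V+\Big(\frac\kappa L-\dot\cR\Big)VV_y-J_y .
\]
Since $V_y$ is bounded below, the claim holds for large $C_2$ once we know that
\begin{equation}\label{eq:flux}
\frac\kappa LVV_y-J_y\le CV .
\end{equation}
For $y\ge\frac13$, we have $|V_y|\le C$ and $|J_y|\le C\delta^m(1-y)_+^{km-2}\le CV$. For $y<\frac13$, put $s=y/(LV)$. Then $V_y=V/(my)$ and
\[
J=\delta^m\Big(\frac s{1+ms}+\frac{N-1}m\,\frac s{1+s}\Big),\qquad\delta^ms_y=(m-1)\frac{V^{m-2}V_y}L .
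\]
Therefore
\[
J_y\ge\frac{\kappa_mV^{m-2}V_y}{L(1+ms)^2}\ge\frac\kappa LVV_y(1-2ms)=\frac\kappa LVV_y-\frac{2\kappa}{L^2}V .
\]
This proves \eqref{eq:flux} and the claim.

The function $h=u-\underline u$ is radial and bounded. At $t=0$ it is nondecreasing in $|x|$, because $v\le1$ and $v=0$ for $r\ge1$. Suppose that it does not stay nondecreasing. Then for small $\ve,\ve'>0$ the function
\[
h(t,x)-h(t,x')-\ve t-\ve'\langle x'\rangle
\]
has a positive maximum over $\{|x|\le|x'|,\ 0\le t\le T\}$. At the maximum $t>0$ and $|x|<|x'|$. Doubling the time variable and using the viscosity inequalities for $u$ at $x$ and at $x'$, we obtain
\[
\ve\le E(t,|x'|)-E(t,|x|)+o(1)\le o(1)\qquad\text{as }\ve'\to0 .
\]
This is a contradiction. Hence $u(t,x)-u(t,0)\ge\underline u(t,x)$.

By approximation, the last inequality extends to continuous $\xi$ and $\cR$. Since $u(t)$ is even, the lemma follows.
\end{proof}

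\begin{proof}[Proof of Theorem \ref{thm:opt}]
Take $\kappa=\sigma^2/2$ in case (1) and $\kappa=\kappa_3$ in case (2). For small $\eta>0$, let $L_\eta$ solve $dL_\eta=\sigma\,d\beta-\kappa L_\eta^{-1}dt+d\cR$, started at $\eta$ and reflected at $\eta$. Lemma \ref{lem:barrier} gives $\|D^2u(t)\|_\infty\ge1/L_\eta(t)$. By It\^o's formula,
\begin{equation}\label{eq:besq}
L_\eta^2(t)=\eta^2+2\sigma\int_0^tL_\eta\,d\beta+(\sigma^2-2\kappa)t+2\eta\cR(t).
\end{equation}
The function $\varphi(x)=x^2\log(1/x)$ is at most $1$. Since $\sigma^2\ge2\kappa$, it satisfies $\frac{\sigma^2}2\varphi''-\frac\kappa x\varphi'\ge-C(1+x^2)$. It\^o's formula and \eqref{eq:besq} therefore give
\[
\eta\big(2\log(1/\eta)-1\big)\E\cR(T)\le C\big(1+\eta\,\E\cR(T)\big).
\]
Hence $\eta\,\E\cR(T)\to0$ as $\eta\to0$.

Let $L\ge0$ solve \eqref{eq:besq} with $\eta=0$. It vanishes identically in case (1), and it is the stated Bessel process in case (2). The difference $L_\eta^2-L^2$ has no local time at zero \cite[Chapter IX, \S3]{RY}. Tanaka's formula and optional stopping give
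\[
\P\Big(\sup_{t\le T}|L_\eta^2-L^2|>x\Big)\le\frac{\eta^2+2\eta\,\E\cR(T)}x\to0 .
\]
So $L_\eta\to L$ uniformly on $[0,T]$, almost surely along a subsequence. Both assertions follow.
\end{proof}

Finally, we show that the constant in \eqref{eq:GG} cannot simply be adjusted to cover general Hamiltonians. For $A=0$ and $f=0$, that bound is finite whenever $\min_{[0,t]}\xi<\xi_t<\max_{[0,t]}\xi$.

\begin{proposition}\label{prop:counter}
Let $N\ge2$, $A=0$ and $f=0$, and let $H$ be the Legendre transform of $H^*(v)=\frac12|v|^2+\frac12|v|^4$. Let $\xi$ increase from $0$ to $1$ and then decrease to $\xi_T=\frac12$. If $u_0(x)=4\min\{1,|x-e_1|,|x+e_1|\}$, then $u(T)$ is not differentiable at $0$.
\end{proposition}

\begin{proof}
By the Hopf--Lax formula,
\[
u(T,x)=\max_z\big\{g(z)-\tfrac12H^*(2(z-x))\big\},\qquad g(z)=\min_y\{u_0(y)+H^*(z-y)\}.
\]
Since $H^*(e_1)=1$ and $|DH^*(e_1)|=3$, we have $g(z)=\min_\pm H^*(z\pm e_1)$ near $0$. The function $u(T)$ is even. If it were differentiable at $0$, its gradient there would vanish, and every maximizer for $x=0$ would be $z=0$. However,
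\[
g(se_2)-\tfrac12H^*(2se_2)=g(0)+\tfrac12s^2+O(s^4),
\]
so $z=0$ is not a maximizer.
\end{proof}

\appendix
\section{Viscosity solutions and their approximation}\label{app}

We use the following known facts.

(a) Let Assumption \ref{as:1} hold and let $\xi$ be smooth. Then $\sqrt A$ is Lipschitz on each $\R^N\times B_\rho$, and the comparison principle holds among bounded viscosity solutions that are Lipschitz in $x$. Uniformly Lipschitz solutions of the regularized equations converge locally uniformly to the viscosity solution as the regularization is removed \cite{CIL}.

(b) Consider a uniformly parabolic equation $w_t=\tr(A(x,Dw)D^2w)+b(t,x,Dw)$ whose coefficients are smooth, have bounded derivatives, and are constant for large $|p|$. For data in $C_b^\infty$ it has a solution that is bounded with all its derivatives on compact time intervals \cite{LSU,Lie}. We apply this after cutting off the coefficients for large $|p|$. The gradient bounds of Section \ref{sec:proof} show that the cutoff is not reached.

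(c) Let Assumption \ref{as:1} hold with coefficients independent of $x$, and let $u_0$ be bounded and Lipschitz. If smooth paths $\xi^k$ converge uniformly to $\xi$, the corresponding solutions satisfy $|Du^k|\le\|Du_0\|_\infty$ and converge to the pathwise viscosity solution. The solution map is a contraction in the supremum norm, so it extends to $BUC(\R^N)$ \cite{LS98,LS00,So}. For $H=\frac12|p|^2$ the same holds with any continuous degenerate elliptic drift $F(Du,D^2u)$ \cite{FGLS}. This covers \eqref{eq:plap} for all $m>1$.

\end{document}
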